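\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
{\theoremstyle{definition}\newtheorem{example}{Example}[section]}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fh}{\mathfrak h}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[On the spectral type of Jones' representations]{On the spectral type of Jones' unitary representations of R. Thompson's groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aiello and Jones showed that, in the representations of the Brown--Thompson group $F_n$ given by a planar algebra, the spectral measures of an element are absolutely continuous up to finitely many atoms. We prove that the joint spectral type of any finitely generated abelian subgroup of $F_n$, $T_n$ or $V_n$, in any subrepresentation, is a finite sum of Haar measures on cosets of subtori, with infinite multiplicity on each coset of positive dimension. We bound the number of eigenvalues of an element in terms of its isolated fixed points, with the optimal constant for the tensor representations of $F$ and $V$. For quantum $SO(3)$ with loop parameter $d>2$ we find the eigenvalues of every element of $F$.
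\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
Let $F_n\subset T_n\subset V_n$ be the $n$-ary Thompson groups, written $F$, $T$, $V$ when $n=2$. Jones \cite{J1,J2} obtained unitary representations $\pi$ of these groups from functors on categories of forests, and in particular from planar algebras. Aiello and Jones \cite[Theorem 6.1]{AJ} proved that, for $g\in F_n$ and a vector in the cyclic subspace of the vacuum, the spectral measure of $\pi(g)$ is the sum of an absolutely continuous measure and finitely many atoms. Their theorem does not give the support or the multiplicity of the continuous part. It finds the atoms among the eigenvalues of a matrix whose size depends on the diagram of $g$.

Our main result, Theorem \ref{main}, holds for all three families of groups and for every closed invariant subspace $\cK$. If $\Lambda$ is a finitely generated abelian subgroup then, as a representation of $\Lambda$,
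$$\cK\cong L^2(C_1)^{\oplus m_1}\oplus\cdots\oplus L^2(C_r)^{\oplus m_r},$$
where the $C_j$ are cosets of subtori of the dual group and $m_j=\infty$ unless $C_j$ is a point. If $\cK$ is infinite dimensional, every element of infinite order acts as a bilateral shift of infinite multiplicity plus a unitary with finite spectrum.

Theorem \ref{count} counts the eigenvalues. Let $d$ be the loop parameter and $N(g)$ the number of isolated fixed points of $g\in F_n$ on the Cantor set. Then $\pi(g)$ has at most $d^{N(g)}$ eigenvalues, however large the trees of $g$ are. The corresponding bound for $V$ is attained. For $F$ and the planar algebra of tensors the bound improves to $((d+1)/2)^{N(g)}$, and this is attained too.

Theorem \ref{so3} settles the main examples of \cite{AJ}, those of quantum $SO(3)$, for $d>2$. The only possible eigenvalue is $1$, and we list the elements of $F$ that have it. Jones \cite{J3} found the fixed vectors of the usual generator $A$, and Aiello \cite{A} those of its copies on subintervals. Our contribution there is that no essentially different element has an eigenvector.

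In place of the strand diagrams of \cite{AJ} we use a commuting family of projections indexed by the vertices of the infinite tree. Brothier and Wijesena \cite{BW} used different projections with the same index set to relate fixed vectors to supports in Pythagorean representations. The dynamical input is Brin's description of the elements of $V$ \cite{Br}.

\section{Definitions.}
Fix $n\geq2$ and let $\fC=\{0,\dots,n-1\}^{\mathbb N}$. A finite word $w$, of length $|w|$, is identified with the \emph{cell} $w\fC$. A \emph{tree} is identified with its set of leaves, which is a finite partition of $\fC$ into cells. We write $s\wedge t$ for the largest common subtree of $s$ and $t$.

A map $g$ is \emph{affine on} $w$ if $g(wx)=w'x$ for some word $w'$ and all $x\in\fC$. The group $V_n$ consists of the homeomorphisms that are affine on the leaves of some tree. Its subgroups $T_n$ and $F_n$ consist of those preserving the cyclic and the lexicographic order. Throughout, $G$ is one of these three groups. The element $s/t\in F_n$ sends the leaves of $t$ to those of $s$, and $A\in F$ is given by $0\mapsto00$, $10\mapsto01$, $11\mapsto1$. The \emph{copy of $g$ in $w$} is the map $wx\mapsto wg(x)$, extended by the identity.

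The \emph{support} $U(g)$ is the closure of the set of points moved by $g$. It is clopen. It contains finitely many fixed points of $g$, namely the isolated ones, and $N(g)$ is their number. The \emph{exponent} of $g$ at a fixed point $x$ is $|gw|-|w|$ for any small cell $w\ni x$. It is positive if $x$ is attracting, negative if $x$ is repelling, and zero if $g$ is the identity near $x$.

We call $g$ \emph{convergent} if every orbit $g^kx$ converges as $k\to+\infty$ and as $k\to-\infty$. The periodic points of such an element are fixed. Elements of $F_n$ are convergent because their orbits are monotone.

Let $\Phi$ be a functor from the category of $n$-ary forests to Hilbert spaces and isometries. For $T_n$ and $V_n$ the forests carry cyclic and arbitrary permutations of their leaves, respectively. As in \cite{J2}, $\cH$ is the completion of the space of fractions $t/x$, where $t$ is a tree with $k$ leaves and $x\in\Phi(k)$, subject to $t/x=ft/\Phi(f)x$ for forests $f$. If $g\in G$ is affine on the leaves of $t$ and reorders them by $\sigma$, then $\pi(g)(t/x)=gt/\Phi(\sigma)x$. Let $\cH_t\cong\Phi(k)$ be the space of fractions with numerator $t$, and let $Q_t$ be the projection onto it.

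\begin{definition}
The representation $\pi$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] Every $\Phi(k)$ is finite dimensional.
\item[(A2)] $Q_sQ_t=Q_{s\wedge t}$ for all trees $s,t$.
\item[(A3)] For $g\in G$ and a partition $\tau$ of $U(g)$ into cells, the operators $Q_t\pi(g)Q_t$, where $t$ runs over the trees whose leaves include $\tau$, have finitely many eigenvalues altogether.
\end{itemize}
\end{definition}

Let $\pi$ be admissible. The trees having a given cell $w$ as a leaf form a directed set, and we put
$$p_w=\sup\{Q_t : w\in t\},\qquad q_w=1-p_w.$$

\begin{lemma}\label{proj}
The projections $p_w$ and $Q_t$ all commute, and:
\begin{enumerate}
\item $q_w\cH_t=0$ if $w$ is contained in a leaf of $t$, and $q_v\leq q_w$ if $v\subset w$;
\item $Q_t=\prod_{w\in t}p_w$;
\item $\pi(g)q_w\pi(g)^{-1}=q_{gw}$ if $g\in G$ is affine on $w$.
\end{enumerate}
\end{lemma}
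\begin{proof}
Commutativity follows from (A2). Let $t_w$ be obtained from $t$ by merging the leaves strictly inside $w$, if there are any, into the leaf $w$. Then $s\wedge t=t_w$ for all sufficiently large trees $s\ni w$, so
\begin{equation}\label{prune}
p_wQ_t=Q_{t_w}.
\end{equation}
This gives (1) and (2) on the dense union of the spaces $\cH_s$. For (3), the trees $s\ni w$ on whose leaves $g$ is affine are cofinal, and $\pi(g)\cH_s=\cH_{gs}$ with $gw\in gs$. Hence $\pi(g)p_w\pi(g)^{-1}\leq p_{gw}$, and equality follows by symmetry.
\end{proof}

For a clopen set $U$ and large $l$, let $p_l^{U}$ be the product of the $p_w$ over the cells of length $l$ \emph{outside} $U$. By the lemma, $p_l^U\to1$ strongly as $l\to\infty$, and $p_l^U$ commutes with $\pi(g)$ whenever $U(g)\subset U$.

\section{Planar algebras.}\label{planar}
Let $(P_k)$ be a Hilbert planar algebra as in \cite[Section 3]{AJ}, with finite dimensional $P_k$ and loop parameter $d$. We view it as a rigid $C^*$-tensor category with simple unit and $\Hom(X^{\otimes k},X^{\otimes l})=P_{k+l}$. Fix an isometry $R:X\to X^{\otimes n}$. Placing $R$ at the vertices of a forest $f$ gives an isometry, also written $f$. We consider three kinds of representation.

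\begin{itemize}
\item[(a)] For $F_n$, take $\Phi(k)=\Hom(X^{\otimes j},X^{\otimes k})$ with $j$ fixed. The cases $j=0$ and $j=1$ are the representations $\phi_R$ and $\pi_R$ of \cite{AJ}.
\item[(b)] For $T_n$, take a Hilbert module over the annular category of the planar algebra, with finite dimensional spaces $\Phi(k)$. An example is $\Phi(k)=P_k$ for a spherical planar algebra.
\item[(c)] For $V_n$, take a finite dimensional Hilbert space $\fh$. An isometry $R:\fh\to\fh^{\otimes n}$ gives the \emph{tensor representation} $\Phi(k)=\fh^{\otimes k}$, with $d=\dim\fh$. An isometry $\fh\to\fh^{\oplus n}$ gives the Pythagorean representation $\Phi(k)=\fh^{\oplus k}$ of \cite{BJ}.
\end{itemize}

\begin{proposition}\label{adm}
All these representations are admissible.
\end{proposition}
\begin{proof}
Write the smallest tree containing $s$ and $t$ as $f(s\wedge t)$. Each leaf of $s\wedge t$ is subdivided in at most one of $s$ and $t$. On $\cH_{f(s\wedge t)}$, the projection $Q_s$ applies $f_wf_w^*$ for each tree $f_w$ of $f$ that comes from $t$, and $Q_t$ does the same for the trees that come from $s$. These operators act on disjoint sets of strings. So $Q_sQ_t=ff^*=Q_{s\wedge t}$, which is (A2).

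For (A3) in case (a), note that $g$ preserves each maximal interval $I$ of $U(g)$. On $I$ it is given by a pair of forests $f,f'$ rooted at the $m$ cells of $\tau$ in $I$. Put $y_I=f'^*f\in\End(X^{\otimes m})$. This is a contraction that does not depend on $t$. On $\cH_t$, the operator $Q_t\pi(g)Q_t$ is the product of the commuting actions of the $y_I$. Its eigenvalues are therefore products of points of their finite spectra.

In case (b) there is only one $t$ if $U(g)=\fC$, and otherwise the same argument applies to the maximal arcs of $U(g)$. In case (c) the operator is $y\otimes1$ or $y\oplus1$, with $y$ a contraction independent of $t$.
\end{proof}

\section{Some spectral measures.}
The examples in this section show the limits of the theorems that follow.

\begin{example}
Condition (A1) alone puts no restriction on spectral measures. Let $\sigma$ be any unitary representation of $F_n$ and let $\psi$ be a unit vector. Fix a tree $t_k$ with $k$ leaves whenever one exists, and set
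$$\Phi(k)=\operatorname{span}\{\sigma(t_k/s)\psi : s\text{ has }k\text{ leaves}\},\qquad \Phi(f)=\sigma(t_l/ft_k)\quad(f:k\to l).$$
For the other $k$ set $\Phi(k)=0$. The identity $\Phi(f)\sigma(t_k/s)\psi=\sigma(t_l/fs)\psi$ shows that $\Phi$ is a functor. The vacuum $\Omega=t_1/\psi$ satisfies $\langle\pi(g)\Omega,\Omega\rangle=\langle\sigma(g)\psi,\psi\rangle$. Inducing $\sigma$ from $\langle g\rangle$, we obtain any probability measure on $\mathbb T$ as the spectral measure of a given $g\neq1$. So \cite[Theorem 6.1]{AJ} has to be read for functors like those of Section \ref{planar}, on which strand diagrams can be evaluated.
\end{example}

\begin{example}\label{sharp}
Let $n=2$ and let $\fh$ have orthonormal basis $\epsilon_0,\dots,\epsilon_{d-1}$. Take $\lambda_0=1$, multiplicatively independent $\lambda_1,\dots,\lambda_{d-1}\in\mathbb T$, and $1\leq k\leq d$. Consider the tensor representation with
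$$R\epsilon_i=\lambda_i\,\epsilon_i\otimes\epsilon_0\quad(i<k),\qquad R\epsilon_i=\lambda_i\,\epsilon_0\otimes\epsilon_i\quad(i\geq k).$$
Give each isolated fixed point $x$ of $g$ a label $i(x)$. A nonzero label $i<k$ is allowed if $x$ ends in $0^\infty$, and a label $i\geq k$ if $x$ ends in $1^\infty$. On a large tree, put $\epsilon_{i(x)}$ at the leaf containing $x$ and $\epsilon_0$ at all other leaves. This is an eigenvector of $\pi(g)$ with eigenvalue $\prod_x\lambda_{i(x)}^{-e(x)}$, where $e(x)$ is the exponent of $g$ at $x$.

First take $k=d$ and let $g_0\in V$ be
$$0\mapsto00,\quad100\mapsto1,\quad101\mapsto010,\quad11\mapsto011.$$
It is convergent, and its fixed points $0^\infty$ and $10^\infty$ have exponents $1$ and $-2$. Let $g$ be the product of copies of $g_0^{4^j}$, $0\leq j<r$, in disjoint cells. Then $N(g)=2r$ and the exponents are $(-2)^j$, $0\leq j<2r$. These have distinct subset sums, so we obtain $d^{N(g)}$ distinct eigenvalues.

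Next take $d=2k-1$ and let $g\in F$ be the product of copies of $A^{2^j}$, $0\leq j<r$, in disjoint cells. Each of the $2r$ isolated fixed points admits $k$ labels. We obtain $((d+1)/2)^{N(g)}$ distinct eigenvalues.

Finally, for $d\geq2$, copies of $A$ in infinitely many disjoint cells generate an abelian group with infinitely many eigencharacters. So finite generation is needed in Theorem \ref{main}.
\end{example}

\begin{example}\label{lamp}
This example imitates the lamplighter operator of \cite{GZ}. Take $d=k=2$ above and let $b$ be the copy of $A$ in the cell $10$. For a finite set $S\subset\mathbb Z$, let $\xi_S$ have $\epsilon_1$ at the cells $A^j(10)$, $j\in S$, and $\epsilon_0$ elsewhere. These vectors are orthonormal and $\pi(A)\xi_S=\xi_{S+1}$. The element $y=(1-b)/(1-\lambda_1^{-1})$ of $\mathbb C[F]$ fixes $\xi_S$ if $0\in S$ and kills it otherwise.

Consider the span of the $\xi_S$ with $S$ an interval of $l$ integers containing $0$. There $y^*(A+A^{-1})y$ acts as the adjacency matrix of a path with $l$ vertices. So this self-adjoint element has all the eigenvalues $2\cos(\pi j/(l+1))$, $1\leq j\leq l$, for every $l$.
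\end{example}

\section{The components of an abelian subgroup.}
We use the following consequence of the theory of revealing pairs; see \cite[Section 10]{Br} for $V$ and \cite[Section 4]{BB} for $V_n$. For $g\in V_n$, the Cantor set is the disjoint union of two invariant clopen sets. On the first, $g$ has finite order. On the second, $g$ has finitely many periodic points, and every orbit tends to a periodic orbit in each direction of time. In particular \emph{some positive power of $g$ is convergent}.

Call a cell $w$ \emph{shrinking} for $c$ if, for one of the signs $\varepsilon=\pm1$, all the $c^{\varepsilon k}$ with $k\geq0$ are affine on $w$ and $|c^{\varepsilon k}w|\to\infty$. Such a cell lies in $U(c)$, and its subcells are shrinking.

\begin{lemma}\label{shrink}
Let $c$ be convergent. Then $U(c)$ has a partition into shrinking cells. Every point moved by $c$ lies in a cell $v$ on which all powers of $c$ are affine, with $|c^kv|\to\infty$ as $|k|\to\infty$.
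\end{lemma}
\begin{proof}
Small cells around an isolated fixed point are shrinking. The forward orbit of a moved point $x$ converges to a fixed point in $U(c)$, which cannot be repelling. So some $c^jx$ lies in a cell $w$ that $c$ maps affinely onto a proper subcell. Take $v\ni x$ so small that $c,\dots,c^j$ are affine on $v$ and $c^jv\subset w$, and do the same for $c^{-1}$. This proves the second statement, and the first follows by compactness.
\end{proof}

The next lemma is in the spirit of the description of centralizers in \cite{BB}.

\begin{lemma}\label{components}
Every finitely generated abelian subgroup $\Lambda_0$ of $G$ lies in an abelian subgroup $\Lambda$ of $G$ with the following property. There are convergent elements $c_1,\dots,c_s\in\Lambda$, with disjoint nonempty supports $U_1,\dots,U_s$, that generate a subgroup of finite index in $\Lambda$.
\end{lemma}
\begin{proof}
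Let $b_1,\dots,b_r$ be convergent positive powers of generators of $\Lambda_0$. Each $U(b_j)$ is $\Lambda_0$-invariant, and each of its nonempty invariant clopen subsets contains an isolated fixed point of $b_j$. Hence $\bigcup_jU(b_j)$ is a finite disjoint union of minimal nonempty $\Lambda_0$-invariant clopen sets $U_i$. For each $i$ choose $j$ with $U_i\subset U(b_j)$, and let $c_i$ equal $b_j$ on $U_i$ and the identity elsewhere.

If $G$ is $F_n$ or $T_n$ and $U_i\neq\fC$, the endpoints of the maximal intervals or arcs of $U_i$ are periodic for $b_j$, hence fixed. So $c_i\in G$ in all cases. The group $\Lambda=\langle\Lambda_0,c_1,\dots,c_s\rangle$ is abelian and finitely generated. It remains to show that each $a\in\Lambda_0$ has a positive power in $\langle c_1,\dots,c_s\rangle$.

Let $x\in U_i$ be a fixed point of $c_i$. A positive power of $a$ fixes $x$, and $c_i$ has nonzero exponent there. So some $a^pc_i^{-e}$ with $p\geq1$ is the identity near $x$. Its support is clopen, invariant and misses $x$, so by minimality it misses $U_i$. Thus $a^p=c_i^e$ on $U_i$. A positive power of $a$ is also the identity outside $\bigcup_iU_i$, and the claim follows.
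\end{proof}

\begin{lemma}\label{cells}
Let $\Lambda$ be as in Lemma \ref{components} and fix $i$.
\begin{enumerate}
\item If a subgroup $B$ of $\Lambda$ acts on $U_i$ through a finite group, then $U_i$ has a partition into cells that $B$ permutes affinely.
\item Every cell in $U_i$ contains a cell $J$ on which every $a\in\Lambda$ is affine, with $aJ=J$ or $aJ\cap J=\emptyset$. The first case occurs only if $a$ has finite order on $U_i$.
\end{enumerate}
\end{lemma}
We call such a cell $J$ \emph{wandering}.
\begin{proof}
For (1), take the maximal cells in $U_i$ on which all elements of $B$ are affine.

For (2), the restriction of $\Lambda$ to $U_i$ is a finite union of cosets $\langle c_i\rangle a_l$. Choose a point $x$ of the given cell that is moved by $c_i$, and apply Lemma \ref{shrink} to the points $a_lx$. It follows that all of $\Lambda$ is affine on a small cell $J\ni x$. We may assume that $J$ contains no fixed point of $c_i$.

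If $aJ$ meets $J$, these two cells are nested, so $a$ has a fixed point in $J$. Write $a^p=c_i^e$ on $U_i$ with $p\geq1$. Since $c_i$ has no periodic point in $J$, we get $e=0$. So $a$ has finite order on $U_i$, and $aJ=J$.
\end{proof}

\section{The spectral type.}
A \emph{subtorus} of the dual group $\widehat\Lambda$ is a closed connected subgroup, possibly trivial. For a coset $C$ of a subtorus, $\nu_C$ is its Haar probability measure, and $a\in\Lambda$ acts on $L^2(C)=L^2(C,\nu_C)$ as multiplication by $\omega\mapsto\omega(a)$. Distinct cosets have mutually singular measures.

\begin{theorem}\label{main}
Let $\pi$ be an admissible representation of $G=F_n$, $T_n$ or $V_n$, and let $\cK\subset\cH$ be a closed $G$-invariant subspace.
\begin{enumerate}
\item For every finitely generated abelian subgroup $\Lambda$ of $G$ there are finitely many cosets $C_j$ of subtori of $\widehat\Lambda$, and $m_j\in\{1,2,\dots,\infty\}$, such that
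$$\cK\cong\bigoplus_jL^2(C_j)^{\oplus m_j}$$
as a representation of $\Lambda$. Moreover $m_j=\infty$ whenever $\dim C_j>0$.
\item If $\cK$ is infinite dimensional and $g\in G$ has infinite order, then $\pi(g)$ has finitely many eigenvalues on $\cK$. On the orthogonal complement of the eigenvectors it is a bilateral shift of countably infinite multiplicity.
\end{enumerate}
\end{theorem}

The proof rests on four lemmas. The first two identify the continuous spectrum and the last two give its multiplicity. For $c\in G$, let $E(c)$ be the projection onto the orthogonal complement of the eigenvectors of $\pi(c)$ in $\cH$.

\begin{lemma}\label{poly}
Let $c_1,\dots,c_r\in G$ have disjoint supports and let $w_i$ be shrinking for $c_i$. On $q_{w_1}\cdots q_{w_r}\cH$, the joint spectral measures of the $\pi(c_i)$ are absolutely continuous with respect to Haar measure on $\mathbb T^r$.
\end{lemma}
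\begin{proof}
It suffices to treat $\zeta=q_{w_1}\cdots q_{w_r}\xi$ with $\xi\in\cH_t$. Then $\zeta\in\cH_t$. Let $\gamma=c_1^{k_1}\cdots c_r^{k_r}$, and let $\varepsilon_i$ be the sign for which $w_i$ shrinks. Suppose $\varepsilon_ik_i$ is large. Whatever the other exponents are, $\gamma$ maps $w_i$ affinely into a leaf of $t$. Hence $\pi(\gamma)\zeta\in q_{\gamma w_i}\cH$ is orthogonal to $\cH_t$.

Replacing $\gamma$ by $\gamma^{-1}$ conjugates $\langle\pi(\gamma)\zeta,\zeta\rangle$, so this coefficient vanishes as soon as some $|k_i|$ is large. The spectral measure of $\zeta$ therefore has a trigonometric polynomial as its density.
\end{proof}

\begin{lemma}\label{point}
Let $c\in G$ be convergent and let $\tau$ be a partition of $U=U(c)$ into shrinking cells. Then
\begin{equation}\label{E}
E(c)=\sup\{\pi(c)^kq_w\pi(c)^{-k} : k\in\mathbb Z,\ w\text{ shrinking for }c\}.
\end{equation}
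Every eigenvalue of $\pi(c)$ has an eigenvector in some $\cH_t$ with $\tau\subset t$, and there are finitely many eigenvalues.
\end{lemma}
\begin{proof}
Let $E'$ be the supremum. By Lemma \ref{poly}, $E'\leq E(c)$. The space $\ker E'$ is $c$-invariant and is fixed by $p_w$ for $w\in\tau$. By Lemma \ref{proj}(2), the $c$-invariant space $p^U_l\ker E'$ lies in some $\cH_t$ with $\tau\subset t$. It is finite dimensional, hence spanned by eigenvectors. Letting $l\to\infty$ gives $E'=E(c)$.

If $\xi$ is an eigenvector then $\xi\in\ker E'$. For large $l$, $p^U_l\xi$ is a nonzero eigenvector with the same eigenvalue, and it lies in such an $\cH_t$. Finiteness now follows from (A3).
\end{proof}

For a finite set $W$ of disjoint cells and $f\in F_n$, let $\delta_W(f)\in F_n$ be the product of the copies of $f$ in the cells of $W$. It commutes with every element that permutes these cells affinely.

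\begin{lemma}\label{finite}
Let $U$ be the union of the cells of $W$, and let $\cM\subset\cH$ be a linear subspace invariant under $\delta_W(F_n)$. Suppose that each $w\in W$ contains a cell $v$ with $q_v\cM=0$. Then $p_l^U\cM$ is finite dimensional for all large $l$.
\end{lemma}
\begin{proof}
Call a word $u$ \emph{inner} if it is not of the form $0^k$ or $(n-1)^k$. The smallest tree with $u$ as a leaf has $\sum_ju_j$ leaves to the left of $u$ and $\sum_j(n-1-u_j)$ to its right. For inner $u$ both numbers are positive, so subdivision can increase either by any multiple of $n-1$. Hence $F_n$ can map $u$ affinely onto any inner word with the same digit sum modulo $n-1$, and in particular into any given cell. By Lemma \ref{proj} it follows that $q_{wu}\cM=0$ for all $w\in W$ and all inner $u$.

Put $\cM_l=p_l^U\cM$ and $D_k=\prod_{w\in W}p_{w0^k}\,p_{w(n-1)^k}$. By Lemma \ref{proj}(2) and (A1), $D_k\cM_l$ is finite dimensional. Choose $f\in F_n$ mapping the words $0^2$ and $(n-1)^2$ affinely onto $0^3$ and $(n-1)^3$. Then
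$$\pi(\delta_W(f))D_k\cM_l=D_{k+1}\cM_l\qquad(k\geq2),$$
so these spaces all have the same dimension. Since $D_k\to1$ strongly, $\cM_l$ has at most that dimension.
\end{proof}

Now let $\Lambda$, $c_i$, $U_i$ be as in Lemma \ref{components}, and write $E_i=E(c_i)$. For $L\subset\{1,\dots,s\}$ put
$$B_L=\{a\in\Lambda : a\text{ has finite order on }U_i\text{ for all }i\in L\}.$$
The $c_i$ with $i\notin L$ generate a subgroup of finite index in $B_L$. The group $\Lambda/B_L$ is torsion free, and the $c_i$ with $i\in L$ form a basis of a subgroup of finite index in it. So for a character $\chi$ of $B_L$, the set
$$C(L,\chi)=\{\omega\in\widehat\Lambda : \omega|_{B_L}=\chi\}$$
is a coset of a subtorus, and $\omega\mapsto(\omega(c_i))_{i\in L}$ is a finite covering $C(L,\chi)\to\mathbb T^L$. Let $\cK^\chi$ be the $\chi$-eigenspace of $B_L$ in $\cK$.

\begin{lemma}\label{mult}
If $L\neq\emptyset$ and $\prod_{i\in L}E_i\,\cK^\chi\neq0$, then $\cK$ contains $L^2(C(L,\chi))^{\oplus\infty}$.
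\end{lemma}
\begin{proof}
Write $L=\{1,\dots,r\}$, $B=B_L$ and $C=C(L,\chi)$. For $i\in L$ let $W_i$ be a partition of $U_i$ into cells that $B$ permutes affinely. By Lemma \ref{shrink} we may fix $f\in F_n$ and a cell $v$ on which all powers of $f$ are affine, with $|f^jv|\to\infty$ as $|j|\to\infty$.

\emph{Step 1. There are wandering cells $J_i\subset U_i$ such that the cells $w_i=J_iv$ satisfy $q_{w_1}\cdots q_{w_r}\cK^\chi\neq0$.}

Suppose that $w_1,\dots,w_{i-1}$ have been chosen so that $E_i\cM\neq0$, where
$$\cM=q_{w_1}\cdots q_{w_{i-1}}E_{i+1}\cdots E_r\,\cK^\chi.$$
For $i=1$ this is the hypothesis. The space $\cM$ is invariant under every element of $G$ that is supported in $U_i$ and commutes with $B$. This includes $c_i$ and $\delta_{W_i}(F_n)$.

Choose a wandering cell $J$ in each cell of $W_i$. If $q_{Jv}\cM=0$ for all of them, Lemma \ref{finite} shows that the $c_i$-invariant spaces $p_l^{U_i}\cM$ are finite dimensional. They are then killed by $E_i$, and letting $l\to\infty$ gives $E_i\cM=0$, a contradiction. So $q_{Jv}\cM\neq0$ for one of these cells, which we call $J_i$. Since $q_{w_i}$ commutes with $E_j$ for $j\neq i$, the induction continues.

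\emph{Step 2. We construct orthogonal copies of $L^2(C)$ in $\cH$.}

Put $\bar q_i=\sup_{b\in B}q_{bw_i}$ and $\bar q=\bar q_1\cdots\bar q_r$. By Step 1 there is a unit vector $\xi\in\cK^\chi$ with $\bar q\xi\neq0$. For an integer $k$ to be chosen later, let
$$\xi'=\prod_{i\in L}\ \prod_{w\in W_i}\ \prod_{|u|=k}p_{wu}\,\xi,\qquad\zeta=\bar q\xi'.$$
Both $\bar q$ and the product of the $p_{wu}$ commute with $\pi(B)$, so $B$ acts on $\xi'$ and $\zeta$ by $\chi$. There is an integer $D$ such that $q_u\xi'=q_u\zeta=0$ for all cells $u\subset U_1\cup\dots\cup U_r$ with $|u|\geq D$. Choose $M\geq1$ such that $|f^jv|\geq D$ whenever $|j|\geq M$.

Let $h\in F_n$ be the product of the copies of $f$ in the finitely many distinct cells $bJ_i$, where $b\in B$ and $i\in L$. It commutes with $B$. Let $j,j'$ be positive multiples of $M$, let $a\in\Lambda$, and put $\gamma=h^{-j'}ah^j$. There are two cases in which $\gamma$ makes the cells $bw_i$ small.
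\begin{itemize}
\item If $a\in B$ and $j\neq j'$, then $\gamma$ maps each $bw_i=(bJ_i)v$ affinely onto $(abJ_i)f^{j-j'}(v)$.
\item If $a\notin B$, choose $i\in L$ such that $a$ has infinite order on $U_i$. The cells $abJ_i$ miss the support of $h$, so $\gamma$ maps each $bw_i$ affinely onto $(abJ_i)f^j(v)$.
\end{itemize}
In both cases $\pi(\gamma)\zeta$ lies in the range of $\sup_bq_{\gamma bw_i}$, and these cells have length at least $D$. So $\pi(\gamma)\zeta$ is orthogonal to $\xi'$ and $\zeta$. Set $\zeta_j=\pi(h^j)\zeta$. Since $\langle\zeta,\xi'\rangle=\|\zeta\|^2$, we obtain
\begin{equation}\label{orth}
\langle\pi(a)\zeta_j,\zeta_{j'}\rangle=\langle\pi(a)\zeta_j,\pi(h^{j'})\xi'\rangle=\delta_{jj'}\|\zeta\|^2\int_C\omega(a)\,d\nu_C(\omega)
\end{equation}
for all $a\in\Lambda$. Indeed, the integral is $\chi(a)$ on $B$ and zero elsewhere.

\emph{Step 3. We project these copies to $\cK$.}

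Write the part of $\cH$ that is absolutely continuous with respect to $\nu_C$ as a direct integral over $C$. The projection $P$ onto $\cK$ acts on it by a field of projections $P(\omega)$. We must show that $P(\omega)$ has infinite rank almost everywhere. Suppose instead that its rank is at most $m<\infty$ on a set $S$ with $\nu_C(S)>0$.

As $k\to\infty$ we have $\xi'\to\xi$ and $\zeta\to\bar q\xi\neq0$. So we can choose $k$ with
$$\kappa:=\|\zeta\|^2\nu_C(S)-\|\xi-\xi'\|>0.$$
By \eqref{orth}, $\langle1_S\zeta_j,\pi(h^j)\xi'\rangle=\|\zeta\|^2\nu_C(S)$. Since $\pi(h^j)\xi$ is a unit vector of $\cK$ and $\|\zeta\|\leq1$, it follows that $\|P1_S\zeta_j\|\geq\kappa$ for infinitely many $j$. But \eqref{orth} also shows that, for almost every $\omega$, the vectors $\zeta_j(\omega)$ are orthogonal of norm $\|\zeta\|$. Hence
$$\sum_j\|P1_S\zeta_j\|^2=\int_S\sum_j\|P(\omega)\zeta_j(\omega)\|^2\,d\nu_C(\omega)\leq m,$$
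a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Restriction of characters to a subgroup maps a coset $C$ of a subtorus onto another such coset $C'$, with $\dim C'\leq\dim C$. The representation $L^2(C)$ restricts to a multiple of $L^2(C')$. So (1) passes to subgroups, and we may assume that $\Lambda$ is as in Lemma \ref{components}.

The $E_i$ are commuting spectral projections, so $\cK$ is the direct sum of the spaces
$$\cK_L=\prod_{i\in L}E_i\prod_{i\notin L}(1-E_i)\,\cK.$$
By Lemma \ref{point}, the $c_i$ with $i\notin L$ have finite spectrum on $\cK_L$. Hence $\cK_L$ is a finite sum of eigenspaces $\cK_L\cap\cK^\chi$ of $B_L$.

The projections in \eqref{E} that belong to different $c_i$ commute. So the range of $\prod_{i\in L}E_i$ is the closed span of $\Lambda$-translates of the spaces in Lemma \ref{poly}. Thus the spectral measure of a vector in $\cK_L\cap\cK^\chi$ is carried by $C(L,\chi)$ and has an absolutely continuous image in $\mathbb T^L$. The map to $\mathbb T^L$ is a finite covering, so the measure itself is absolutely continuous with respect to $\nu_{C(L,\chi)}$. If $L=\emptyset$, the coset is a point. If $L\neq\emptyset$ and the summand is nonzero, Lemma \ref{mult} shows that its multiplicity is infinite almost everywhere on the coset. As $\cH$ is separable, this proves (1).

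For $\Lambda=\langle g\rangle\cong\mathbb Z$ the cosets are points or the whole circle. So for (2) we need only exclude that $\cK$ is spanned by eigenvectors of $\pi(g)$. In that case $E(c)\cK=0$ for a convergent power $c\neq1$ of $g$. By \eqref{E}, $q_w\cK=0$ for some cell $w$. Lemma \ref{finite} with $W=\{\fC\}$ then shows that $\cK$ is finite dimensional.
\end{proof}

\begin{corollary}
Let $y\in\mathbb C[G]$ be a self-adjoint linear combination of commuting group elements. Then $\pi(y)$ has finitely many eigenvalues and no singular continuous spectrum.
\end{corollary}
\begin{proof}
On each $L^2(C_j)$ the element $y$ acts by a real trigonometric polynomial. Either this is constant, or its critical set is null and it sends $\nu_{C_j}$ to an absolutely continuous measure.
\end{proof}
Example \ref{lamp} shows that the corollary fails without commutativity.

\section{The number of eigenvalues.}

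\begin{theorem}\label{count}
\leavevmode
\begin{enumerate}
\item Suppose that $g\in F_n$ and $\pi$ is as in Section \ref{planar}(a), or that $g\in V_n$ is convergent and $\pi$ is a tensor representation. Then $\pi(g)$ has at most $d^{N(g)}$ distinct eigenvalues.
\item If $g\in F$ and $\pi$ is a tensor representation, then $\pi(g)$ has at most $((d+1)/2)^{N(g)}$ distinct eigenvalues.
\end{enumerate}
\end{theorem}

By Example \ref{sharp}, for each even value of $N(g)$ the first bound is attained in $V$ for every integer $d$, and the second for every odd $d$. We do not know whether (2) holds for all planar algebras.

We first fix notation. Put $U=U(g)$. For each isolated fixed point $x$, let $g_x$ be whichever of $g$ and $g^{-1}$ attracts to $x$. Choose disjoint cells $w_x\ni x$ such that $g_x$ maps $w_x$ affinely onto a proper subcell $w_x'$. These cells are shrinking, so by \eqref{E} every eigenvector is fixed by every $p_{w_x}$. The sets $I_x=g_x^{-M}w_x$ increase with $M$. By convergence and compactness we may fix $M$ so large that they cover $U$.

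Let $\Tr$ be the standard trace of the rigid $C^*$-tensor category \cite{LR}. It has positive left and right partial traces, which preserve it. Nonzero projections have trace at least $1$. Since standard solutions of the conjugate equations are minimal, $\Tr(1_X)\leq d$. For tensors, $\Tr$ is the usual trace.

\begin{lemma}\label{trace}
If $e\in\End(Y_1\otimes Y_2)$ and $e'\in\End(Y_2\otimes Y_3)$ are projections, then
$$\Tr\big((e\otimes1)\wedge(1\otimes e')\big)\leq\Tr(e)\Tr(e').$$
\end{lemma}
\begin{proof}
Let $a,a'\in\End(Y_2)$ be the partial traces of $e,e'$. The left side is at most
$$\Tr\big((e\otimes1)(1\otimes e')\big)=\Tr(aa')\leq\|a\|\Tr(a')\leq\Tr(a)\Tr(a').\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}(1)]
If $g\in F_n$, write $g=\prod g_I$, where $g_I$ is the part of $g$ on a maximal interval $I$ of $U$. By \eqref{E}, $E(g_I)\leq E(g)$. So each eigenvalue of $\pi(g)$ is a product of eigenvalues of the $\pi(g_I)$. Since $N(g)=\sum N(g_I)$, we may assume that $U$ is an interval.

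Choose a partition $\tau$ of $U$ into $m$ shrinking cells on which $g^{\pm M}$ are affine, such that each $I_x$ is a union of cells of $\tau$. The map $g_x^M$ carries the cells in $I_x$ to the leaves of a tree $f_x$ rooted at $w_x$. The projection $e_x=f_xf_x^*$, on the strings in $I_x$, has trace at most $d$.

Let $e\in\End(X^{\otimes m})$ be the infimum of the $e_x$, each extended by the identity on the other strings. Repeated use of Lemma \ref{trace} gives
$$\Tr(e)\leq d^{N(g)}.$$
For $F_n$ we apply the lemma from left to right along a minimal subcover of $U$ by the intervals $I_x$. For tensors the order of the factors is immaterial.

As in Proposition \ref{adm}, there is a contraction $y\in\End(X^{\otimes m})$ that acts as $Q_t\pi(g)Q_t$ on every $\cH_t$ with $\tau\subset t$. For $\lambda\in\mathbb T$, let $z_\lambda$ be the kernel projection of $y-\lambda$. These projections are mutually orthogonal because $y$ is a contraction.

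An eigenvalue $\lambda$ of $\pi(g)$ has an eigenvector $\xi$ in such an $\cH_t$, by Lemma \ref{point}. Then $z_\lambda\xi=\xi$. Moreover $\pi(g_x^M)\xi$ is fixed by $p_{w_x}$, which by \eqref{prune} means that $e_x\xi=\xi$. Hence $z_\lambda\wedge e\neq0$. These orthogonal subprojections of $e$ each have trace at least $1$, so there are at most $\Tr(e)$ eigenvalues.
\end{proof}

The gain in (2) comes from the following lemma. It limits how much of $\fh$ can be passed intact to the left leaf of a caret, and how much to the right leaf.

\begin{lemma}\label{clone}
Let finite dimensional $C^*$-algebras $\cA_0,\cA_1$ act on a Hilbert space by commuting, not necessarily unital, representations. Suppose that a subspace $\fh$ of dimension $d$ contains a faithful $\cA_0$-submodule and a faithful $\cA_1$-submodule. Then
$$\dim\cA_0\,\dim\cA_1\leq\Big(\frac{d+1}2\Big)^4.$$
\end{lemma}
\begin{proof}
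Let $s_i$ be the sum and $k_i$ the maximum of the sizes of the matrix blocks of $\cA_i$. Inside $\fh$ choose an $\cA_0$-module $Y_0$ that is the sum of one copy of each simple module, and a simple $\cA_1$-module $Y_1$ of dimension $k_1$.

Let $\xi,\eta\in Y_0\cap Y_1$ with $\xi\neq0$. Then $\eta=b\xi$ for some $b\in\cA_1$, and $e\xi\neq0$ for some minimal central projection $e\in\cA_0$. The operator $b$ maps the simple module $eY_0=\cA_0e\xi$ into itself, so it acts there by a scalar $\beta$. Thus $e(\eta-\beta\xi)=0$. The kernel of $e$ on $Y_1$ is a proper submodule, hence zero, and so $\eta=\beta\xi$.

Therefore $\dim(Y_0\cap Y_1)\leq1$, which gives $s_0+k_1\leq d+1$. Likewise $s_1+k_0\leq d+1$. Now use $\dim\cA_0\dim\cA_1\leq(s_0k_1)(s_1k_0)$.
\end{proof}

The rest of the proof uses two standard devices, multiplicative domains \cite{Ch} and the lifting of commutants \cite{Ar}.

\begin{proof}[Proof of Theorem \ref{count}(2)]
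For a clopen set $Y$, let $\cH(Y)$ be the direct limit of the tensor powers of $\fh$ over the partitions of $Y$ into cells. Disjoint unions correspond to tensor products, and $\cH(w)\cong\cH\supset\fh$ for each cell $w$. The operator $\pi(g)$ acts only on the factor $\cH(U)$, and we work there. Let $Z\subset\cH(U)$ be the span of its eigenvectors. By \eqref{E}, $Z$ is finite dimensional. We may assume $Z\neq0$, and we shall bound $\dim Z$. Write $\Theta$ for compression to $Z$.

\emph{Step 1. The algebra of a fixed point.}
Fix $x$ and write $w=w_x$, $w'=w_x'$. Let $\fh_x\subset\fh$ be the smallest subspace with $Z\subset\fh_x\otimes\cH(U\setminus w)$. Since $Z$ is $g_x$-invariant, the cell $w'$ gives the same subspace of $\fh$. Hence, inside $\cH(w)=\cH(w')\otimes\cH(w\setminus w')$, we have $\fh_x\subset\fh_x\otimes\cH(w\setminus w')$.

Extend $a\in B(\fh_x)$ by zero, and let $a_w$ and $a_{w'}$ be its actions on the factors $\cH(w)$ and $\cH(w')$. Let $\mathcal E_x(a)$ be the compression of $a_{w'}$ to $\fh_x\subset\cH(w)$. Then $\mathcal E_x$ is unital and completely positive, and
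\begin{equation}\label{channel}
\Theta(\mathcal E_x(a)_w)=\Theta(a_{w'})=\pi(g_x)\Theta(a_w)\pi(g_x)^{-1}.
\end{equation}
So the faithful positive functional $a\mapsto\Tr\Theta(a_w)$ is $\mathcal E_x$-invariant.

Suppose $\mathcal E_x(a)=\mu a$ with $|\mu|=1$. By faithfulness, the Schwarz inequality $\mathcal E_x(a^*a)\geq a^*a$ is an equality. This says that $a_{w'}$ preserves $\fh_x$, so $a_{w'}=\mu a_w$ on $\fh_x$. It follows that the span $\cA_x$ of all such $a$ is a unital $*$-algebra, and that $\fh_x$ is a faithful module for its action $a\mapsto a_{w'}$.

On $Z$ we have $\pi(g_x)a_w=\mu a_w\pi(g_x)$, so $a_w$ sends eigenvectors to eigenvectors. Thus $\cA_x$, acting at $w$, preserves $Z$. Finally, $\mathcal E_x$ is a contraction of a finite dimensional space, so
$$B(\fh_x)=\cA_x\oplus\{a : \mathcal E_x^k(a)\to0\}.$$

\emph{Step 2. We have $(\dim Z)^2\leq\prod_x\dim\cA_x$.}
Let $Y_+$ and $Y_-$ be the unions of the $w_x$ over the attracting and the repelling fixed points of $g$, and put $\cB_\pm=\Theta(B(\cH(Y_\pm)))$. Formula \eqref{channel} also holds for the tensor product of the $\mathcal E_x$ over the attracting points. Conjugation preserves norms, so $\Theta$ kills every elementary tensor having a factor $a$ with $\mathcal E_x^k(a)\to0$. Hence $\cB_+$ is a unital $*$-homomorphic image of the tensor product of these $\cA_x$, and it is invariant under conjugation by $\pi(g)$. The same holds for $\cB_-$. By this invariance,
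$$\cB_+=\Theta(B(\cH(g^{-M}Y_+))),\qquad\cB_-=\Theta(B(\cH(g^{M}Y_-))).$$

Let $u$ be a unitary on $Z$ commuting with $\cB_+$. The formula $a\xi\mapsto au\xi$, for $a\in B(\cH(g^{-M}Y_+))$ and $\xi\in Z$, preserves inner products. Extended by zero, it defines a partial isometry that commutes with all such $a$ and compresses to $u$. This partial isometry acts on the factor $\cH(U\setminus g^{-M}Y_+)$. Since $U\setminus g^{-M}Y_+\subset g^MY_-$, we get $u\in\cB_-$. So $\cB_+'\subset\cB_-$.

If $\cB_+$ has blocks of sizes $k_j$ with multiplicities $l_j$ in $Z$, then
$$(\dim Z)^2=\Big(\sum k_jl_j\Big)^2\leq\sum k_j^2\sum l_j^2=\dim\cB_+\dim\cB_+'\leq\prod_x\dim\cA_x.$$

\emph{Step 3. Pairing the fixed points.}
Say that $w_x$ has type $i\in\{0,1\}$ if $w_x'\subset w_xi$. Identify $\cH(w_x)$ with $\cH=\cH(0)\otimes\cH(1)$. For type $i$, the action $a\mapsto a_{w'}$ of $\cA_x$ is on the factor $\cH(i)$. So Lemma \ref{clone} applies to any two of these algebras of opposite types.

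The dyadic fixed points of $g$ cut $U$ into intervals. Each begins with an isolated fixed point ending in $0^\infty$, of type $0$, and ends with one ending in $1^\infty$, of type $1$. Such a pair contributes at most $((d+1)/2)^4$ to the product in Step 2. Every other isolated fixed point $x$ contains both digits infinitely often, so $w_x$ can be chosen of either type. By Lemma \ref{clone}, one of the two choices has $\dim\cA_x\leq((d+1)/2)^2$. With these choices, $\dim Z\leq((d+1)/2)^{N(g)}$.
\end{proof}

\section{The eigenvalues for quantum $SO(3)$.}
We end with the representations of \cite[Section 4]{AJ}. Here $n=2$, $\Phi(k)=\Hom(X,X^{\otimes k})$, and $R$ is the rotation invariant trivalent vertex of the quantum $SO(3)$ category, with
$$d\in\{4\cos^2(\pi/k)-1 : k\geq7\}\cup[3,\infty).$$
We have $P_1=0$ and $\End(X)=\mathbb C$. Let $e\in\End(X^{\otimes2})$ be the projection onto the cup. The skein relation of \cite{MPS}, recalled in \cite[Formula 4.1]{AJ}, can be written as
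\begin{equation}\label{H}
(R^*\otimes1)(1\otimes R)=e+\frac{d-2}{d-1}\,RR^*-\frac1{d-1}\,(1-e-RR^*).
\end{equation}
Since $d>2$, this self-adjoint operator preserves the norm of a vector only if the vector is fixed by $e$; compare \cite[Lemma 2]{A}.

\begin{theorem}\label{so3}
For $g\in F$, the operator $\pi(g)$ has no eigenvalue other than $1$. It has the eigenvalue $1$ if and only if $U(g)\neq\fC$ and $g$ is conjugate in $F$ to a product of copies of powers of $A$ in disjoint cells. For every other $g$, $\pi(g)$ is a bilateral shift of infinite multiplicity.
\end{theorem}

The restriction $d>2$ is needed, since the eigenvalue $-1$ occurs at $d=2$ \cite[Example 4.3]{AJ}.

Let $\xi$ be a nonzero vector in some $\cH_t$ and let $I\subset\fC$ be a clopen interval. Write $\xi=s/x$ with $I$ a union of $k$ leaves of $s$. Call $I$ \emph{neutral} for $\xi$ if $x$ is a sum of terms $(1\otimes y\otimes1)x'$, with $y\in\Hom(1,X^{\otimes k})$ placed on the strings of $I$. This does not depend on $s$, because forests are isometries that respect isotypic components. The neutral intervals of $\pi(g)\xi$ are the images under $g$ of those of $\xi$.

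\begin{lemma}\label{neutral}
Every neutral interval of a nonzero $\xi\in\cH_t$ is a union of at least two leaves of $t$.
\end{lemma}
\begin{proof}
A single leaf is not neutral because $P_1=0$. Let $I$ be neutral and let $s$ be the smallest refinement of $t$ in which $I$ is a union of leaves. Suppose $s\neq t$. Then $s$ has two sibling leaves created by the refinement, and by minimality exactly one of them lies in $I$. Write $\xi=s/x$. The projection $RR^*$ on these two strings fixes $x$.

Suppose the two leaves straddle the left end of $I$, the other case being symmetric. Closing the left string of $RR^*$ gives $1_X$. Taking traces in $\End(X)=\mathbb C$, we get
$$(1_X\otimes y'^*)(RR^*\otimes1)(1_X\otimes y)=d^{-1}(y'^*y)\,1_X$$
for $y,y'\in\Hom(1,X^{\otimes k})$. So neutrality gives $\langle RR^*x,x\rangle=\|x\|^2/d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{so3}]
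By rotation invariance, $1\otimes R$ and $R\otimes1$ agree on the cup. So the copy of $A$ in $w$ fixes every vector that has a cup joining the leaves $w0$ and $w1$, as observed in \cite{J3,A}. Given disjoint cells that do not cover $\fC$, put a cup in each of them and the morphism of a tree on the remaining leaves. This gives the required fixed vector.

Conversely, let $\lambda$ be an eigenvalue of $\pi(g)$. By Lemma \ref{point} it has an eigenvector of the form $\xi=t/x$. After conjugating $g$, we may assume that no $F$-translate of $\xi$ can be written with fewer leaves. Then $x$ is not fixed by $RR^*$ on any two consecutive strings. Otherwise $x=f_0x'$ for a forest $f_0$ with one caret, and $s/x'=f_0s/x$ would be a translate of $\xi$ for any tree $s$ with one leaf fewer than $t$.

Call two consecutive leaves of $t$ a \emph{pair} if their union is neutral. Distinct pairs are disjoint, since $(e\otimes1)(1\otimes e)(e\otimes1)=d^{-2}\,e\otimes1$. By Lemma \ref{neutral} there are finitely many neutral intervals. The element $g$ permutes them and preserves the order, so it preserves each of them.

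Write $g=f't/ft$, where the forests $f$ and $f'$ have no sibling leaves in the same positions. The eigenvalue equation reads
$$fx=\lambda f'x.$$
Take two sibling leaves of $f'$, and let $v,v'$ be the consecutive leaves of $f$ in the same positions. We claim that
\begin{itemize}
\item[$(*)$] one of $v,v'$ is a root of $f$, the other is a child of the neighbouring root, and these two roots form a pair.
\end{itemize}

Let $f_0$ be the smallest subforest of $f$ with the same roots in which $v,v'$ are leaves. The projection $RR^*$ on $v,v'$ fixes $fx$, hence also $f_0x$. The leaves $v,v'$ are not siblings, and by minimality they are not both roots. So $v'$ is a left child or $v$ is a right child. By symmetry assume the former, and let $u$ be the parent of $v'$.

Both children of $u$ are leaves of $f_0$. Remove them to obtain a forest $f_1$. The operator \eqref{H} on the strings $v,u$ preserves the norm of $f_1x$, so $v\cup u$ is neutral. Each of $v,u$ lies in a leaf of $t$, so by Lemma \ref{neutral} both are leaves of $t$. This proves $(*)$. The same statement holds with $f$ and $f'$ exchanged.

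Since $g$ preserves each pair, $f$ and $f'$ split into corresponding blocks over the pairs and over the gaps between them. By $(*)$, the blocks over the gaps are trivial.

Consider a nontrivial block over a pair. By $(*)$, exactly one of the two trees of $f$ in this block is trivial, say the first. By $(*)$ again, the only sibling leaves of $f'$ in the block are its first two. So the second tree of $f'$ is trivial and its first tree is obtained by repeatedly splitting the leftmost leaf. Exchanging $f$ and $f'$, the second tree of $f$ is obtained by repeatedly splitting the rightmost leaf. These are the forests that describe a positive power of $A$ on the two cells $0,1$. The other case gives a negative power.

Choose a tree $s$ with as many leaves as $t$ in which the pairs occupy the positions of siblings, and conjugate by $s/t$. Then $g$ becomes a product of copies of powers of $A$ in disjoint cells, and $\xi$ has a cup in each of these cells. Hence $\lambda=1$. If these cells covered $\fC$, then $x$ would factor through $\Hom(X,1)=0$. So $U(g)\neq\fC$.

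The last assertion follows from Theorem \ref{main}(2), since $\cH$ is infinite dimensional.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} V. Aiello, \emph{Irreducibility of Thompson group $F$ representations from quantum $SO(3)$ categories}, arXiv:2612.12090.
\bibitem{AJ} V. Aiello and V. F. R. Jones, \emph{On spectral measures for certain unitary representations of R. Thompson's group $F$}, J. Funct. Anal. 280 (2021), 108777; arXiv:1905.05806.
\bibitem{Ar} W. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. 123 (1969), 141--224.
\bibitem{BB} C. Bleak, H. Bowman, A. Gordon, G. Graham, J. Hughes, F. Matucci and E. Sapir, \emph{Centralizers in the R. Thompson group $V_n$}, Groups Geom. Dyn. 7 (2013), 821--865; arXiv:1107.0672.
\bibitem{Br} M. G. Brin, \emph{Higher dimensional Thompson groups}, Geom. Dedicata 108 (2004), 163--192.
\bibitem{BJ} A. Brothier and V. F. R. Jones, \emph{Pythagorean representations of Thompson's groups}, J. Funct. Anal. 277 (2019), 2442--2469.
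\bibitem{BW} A. Brothier and D. Wijesena, \emph{Jones' representations of R. Thompson's groups not induced by finite-dimensional ones}, arXiv:2211.08555.
\bibitem{Ch} M.-D. Choi, \emph{A Schwarz inequality for positive linear maps on $C^*$-algebras}, Illinois J. Math. 18 (1974), 565--574.
\bibitem{GZ} R. Grigorchuk and A. \.Zuk, \emph{The lamplighter group as a group generated by a 2-state automaton, and its spectrum}, Geom. Dedicata 87 (2001), 209--244.
\bibitem{J1} V. F. R. Jones, \emph{Some unitary representations of Thompson's groups $F$ and $T$}, J. Comb. Algebra 1 (2017), 1--44.
\bibitem{J2} V. F. R. Jones, \emph{A no-go theorem for the continuum limit of a periodic quantum spin chain}, Comm. Math. Phys. 357 (2018), 295--317.
\bibitem{J3} V. F. R. Jones, \emph{Irreducibility of the Wysiwyg representations of Thompson's groups}, arXiv:1906.09619.
\bibitem{LR} R. Longo and J. E. Roberts, \emph{A theory of dimension}, $K$-Theory 11 (1997), 103--159.
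\bibitem{MPS} S. Morrison, E. Peters and N. Snyder, \emph{Categories generated by a trivalent vertex}, Selecta Math. 23 (2017), 817--868.
\end{thebibliography}
\end{document}
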